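# Exact Minimax Risk for Nonparametric Dyadic Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We observe regressors $X_i\in\mathbb R^d$ for $N$ randomly sampled units and an outcome $Y_{ij}$ for each ordered pair of them. Graham, Niu and Powell (2021) found the minimax rates for estimating a $\beta$-Hölder regression function from such data. We find the constants. For every $\beta>0$ and every $d$ we determine the exact asymptotic minimax risk under the infinity norm, both in their Gaussian model and over all conditionally independent dyad models that satisfy only variance bounds. The two risks agree when $\beta\le2$ and differ when $\beta$ is large. At a point, we identify the exact constant in the Gaussian model and locate it within a factor $5/4$ in the general model. We also determine the pointwise and uniform minimax rates at every degree of degeneracy, and attain them without knowing that degree.

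## 1 Introduction

Consider $N$ units drawn at random from a population. Unit $i$ carries regressors $X_i\in\mathbb R^d$, and each ordered pair of distinct units produces an outcome $Y_{ij}$, such as a trade flow. Outcomes that involve a common unit may be dependent. The object of interest is
$$g(x,y)=\mathbb E[Y_{ij}\mid X_i=x,X_j=y],\tag{1}$$
which is assumed to be Hölder smooth of order $\beta$.

Graham, Niu and Powell (2021), henceforth GNP, showed in a Gaussian model with additive unit effects that $g$ cannot be estimated faster than $N^{-\beta/(2\beta+d)}$ at a point, or $(\ln N/N)^{\beta/(2\beta+d)}$ uniformly. Their bounds hold with unspecified constants. They match the uniform rate with the Nadaraya–Watson estimator, assuming a Hölder design density, more than two moments, and a bandwidth condition. At the optimal bandwidth that condition forces $\beta>d/4$, even for bounded outcomes.

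This paper has three groups of results. The first replaces GNP's uniform lower bound by an exact limit. The limit holds for all $\beta>0$, and we obtain it also for general dyadic errors with two moments and a merely continuous design density. The second sharpens GNP's pointwise bound. The third gives minimax rates uniformly over the sizes of the unit-level and pair-level errors, including the degenerate case in which the former vanish.

For independent Gaussian data, exact sup-norm constants are due to Korostelev (1993) and Donoho (1994a). Bertin (2004a, 2004b) and Gaïffas (2007) treat random designs and multivariate classes. We use their method of many independent sign hypotheses, together with GNP's device of revealing unit-level responses. Our linear weights follow the optimal recovery approach of Donoho (1994b) and Armstrong and Kolesár (2018). Heavy tails are handled with the estimator of Catoni (2012); see Ben-Hamou and Guyader (2023) for median-of-means regression with independent data.

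For dyadic data, Cattaneo, Feng and Underwood (2024) obtain minimax rates for density estimation with and without degeneracy. Bravo, Li and Li (2026) and Gueyap Kounga (2026) derive limit distributions of kernel estimators in both regimes, for quantile and nonseparable regression. Ding (2026) studies outcomes attached to larger groups. We know of no earlier exact minimax constant for dyadic regression.

Two findings may be unexpected. For $\beta\le2$, heavy tails, heteroskedasticity and nonseparable unit effects cost nothing under the infinity norm, so GNP's model is least favourable down to the constant. For large $\beta$ this is false. Also, under degeneracy the uniform rate is slower, by a power of $\ln N$, than the rate for $N^2$ independent observations.

Two questions are left open. In the general model the pointwise constant is determined only within a factor $5/4$. We also do not know the smallest $\beta$ beyond which the two uniform constants separate.

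## 2 Exact Bounds on the Minimax Risk

We work in the conditionally independent dyad (CID) model
$$Y_{ij}=\Gamma(X_i,X_j,U_i,U_j,V_{ij}).$$
The $(X_i,U_i)$ are i.i.d. The pairs $(V_{ij},V_{ji})$, $i<j$, are i.i.d. and independent of them. The function $\Gamma$ and the laws of the latent variables are unknown. Write $\mathbf X=(X_1,\dots,X_N)$, $r=\beta/(2\beta+d)$, and $\|\cdot\|$ for the maximum norm of a vector.

**Assumption 2.1 (Design).** The set $\mathcal X\subset\mathbb R^d$ is compact and is the closure of its nonempty interior. The density $f$ of $X_i$ is continuous and positive on a neighbourhood of $\mathcal X$. Put $f_0=\min_{\mathcal X}f$.

This assumption is maintained throughout.

**Definition 2.1 (Hölder seminorm).** Let $l$ be the largest integer strictly below $\beta$, and let $\alpha=\beta-l$. For an $l$ times differentiable function $q$ on a Euclidean space,
$$[q]=\max_{|s|=l}\ \sup_{t\ne t'}\frac{|D^sq(t)-D^sq(t')|}{\|t-t'\|^{\alpha}}.$$

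GNP's class $\Sigma(\beta,L)$ is $\{g:[g]\le L\}$.

Split the error $e_{ij}=Y_{ij}-g(X_i,X_j)$ into
$$e^{(1)}_{ij}=\mathbb E[e_{ij}\mid\mathbf X,U_i],\qquad e^{(2)}_{ij}=\mathbb E[e_{ij}\mid\mathbf X,U_j],\qquad e^{(3)}_{ij}=e_{ij}-e^{(1)}_{ij}-e^{(2)}_{ij}.$$

**Definition 2.2 (Models).** The class $\mathcal P$ consists of all CID models with design density $f$, $[g]\le L$ and $|g|\le M$ in which, for all $i\ne j$,
$$\operatorname{Var}(e^{(1)}_{ij}\mid\mathbf X)\le\sigma^2,\qquad\operatorname{Var}(e^{(2)}_{ij}\mid\mathbf X)\le\sigma^2,\qquad\operatorname{Var}(e^{(3)}_{ij}\mid\mathbf X)\le\tau^2 .$$
The subclass $\mathcal G$ has $e_{ij}=\sigma(U_i+U_j)+\tau V_{ij}$, where all $U_i$ and $V_{ij}$ are independent standard normals, independent of $\mathbf X$.

GNP's model is $\mathcal G$ with $\sigma=\tau=1$ and $M=\infty$. Any bound on $\operatorname{Var}(Y_{ij}\mid\mathbf X)$ implies the three variance conditions. We take $0<M<\infty$ unless stated otherwise; this only keeps the loss bounded on rare bad samples.

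For $\mathcal M\in\{\mathcal G,\mathcal P\}$ and $w\in\mathcal X^2$ define
$$R_N^\infty(\mathcal M)=\inf_{\hat g}\sup_{\mathcal M}\mathbb E\|\hat g-g\|_\infty^2,\qquad R^w_N(\mathcal M)=\inf_{\hat g}\sup_{\mathcal M}\mathbb E(\hat g(w)-g(w))^2 .$$
The infinity norm is taken over $\mathcal X^2$.

The constants are values of extremal problems. Write $(u\oplus v)(x,y)=u(x)+v(y)$. Let $\kappa=1/2$ if $\beta\le1$ and $\kappa=1$ otherwise, so that $[u\oplus u]=[u]/\kappa$. For $a,b>0$ set
$$\Omega_{\mathcal G}(a,b)=\sup\{u(0)+v(0):\ [u],[v]\le\kappa,\ a\|u\|_2^2+b\|v\|_2^2\le1\},\tag{2}$$
$$\Omega_{\mathcal P}(a,b)=\sup\{\delta(0):\ [\delta]\le1,\ |\delta|\le u\oplus v\text{ a.e.},\ u,v\ge0,\ a\|u\|_2^2+b\|v\|_2^2\le1\}.\tag{3}$$
Here $u,v$ are functions on $\mathbb R^d$ and $\delta$ is a function on $\mathbb R^{2d}$. Both values are positive and finite. In (3) the perturbation $\delta$ need not be additive. It only needs an additive envelope.

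**Theorem 2.1 (Exact Uniform Risk).** *Let $\beta,L,\sigma,\tau>0$ and $\mathcal M\in\{\mathcal G,\mathcal P\}$. Put*
$$\psi_N=\Omega_{\mathcal M}(1,1)\,L^{1-2r}\left(\frac{4d}{2\beta+d}\cdot\frac{\sigma^2\ln N}{f_0N}\right)^{r}.$$

*(i) $R_N^\infty(\mathcal M)/\psi_N^2\to1$.*

*(ii) The quantity $\inf_{\hat g}\sup_{\mathcal M}\mathbb P(\|\hat g-g\|_\infty>z\psi_N)$ tends to $1$ if $z<1$ and to $0$ if $z>1$. This holds also for $M=\infty$.*

The next result compares the two constants. Let $A=\sup\{k(0):[k]\le1,\ \|k\|_2\le1\}$ be the classical optimal recovery constant on $\mathbb R^d$.

**Proposition 2.2 (The Constants).**

*(i) $\Omega_{\mathcal G}(1,1)=2^{1-r}\kappa^{1-2r}A$. For $\beta\le1$, $A=\{(\beta+d)(2\beta+d)/(2^{d+1}\beta^2)\}^r$.*

*(ii) $\Omega_{\mathcal P}(1,1)=\Omega_{\mathcal G}(1,1)$ for $\beta\le2$.*

*(iii) $\liminf_{\beta\to\infty}\Omega_{\mathcal P}(1,1)/\Omega_{\mathcal G}(1,1)\ge(3/2)^{d/2}$.*

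For $\beta\le1$ both models therefore have
$$\psi_N=L^{\frac d{2\beta+d}}\left(\frac{d(\beta+d)}{2^{d-2}\beta^2}\cdot\frac{\sigma^2\ln N}{f_0N}\right)^{\frac\beta{2\beta+d}} .$$
For a Lipschitz function of scalar regressors this is $(4L\sigma^2\ln N/(f_0N))^{1/3}$.

The constant reflects a tie between two regions. At resolution $h$ there are about $h^{-2d}$ locations away from the diagonal $x=y$, each affected by two independent groups of units. Near the diagonal there are only about $h^{-d}$ locations, but one group enters twice. Doubling the variance offsets halving the logarithm of the number of locations.

For the pointwise risk the benchmark is the white noise experiment on $\mathbb R^d$,
$$dZ_1=u\,dt+a^{-1/2}dW_1,\qquad dZ_2=v\,dt+b^{-1/2}dW_2,\tag{4}$$
with independent noises $W_1,W_2$. We call $a,b$ the precisions. Let $\rho(a,b)$ be the minimax mean squared error for $u(0)+v(0)$ over $u,v\in L^2$ with $[u],[v]\le\kappa$.

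**Theorem 2.3 (Pointwise Risk).** *Let $\beta,L,\sigma,\tau>0$ and $w=(x,y)\in\mathcal X^2$. Put $(a,b)=(f(x),f(y))$ if $x\ne y$, and $a=b=f(x)/2$ if $x=y$. Let $\tilde R_N(\mathcal M)=R_N^w(\mathcal M)/\{L^{2-4r}(\sigma^2/N)^{2r}\}$.*

*(i) $\tilde R_N(\mathcal G)\to\rho(a,b)$.*

*(ii) For $\mathcal M\in\{\mathcal G,\mathcal P\}$, every limit point of $\tilde R_N(\mathcal M)$ lies in $[\frac45\bar\rho,\bar\rho]$, where $\bar\rho=(2r)^{2r}(1-2r)^{1-2r}\,\Omega_{\mathcal M}(a,b)^2$.*

We have no closed form for $\rho$, but part (ii) brackets it.

These constants do not involve $\tau$, and they vanish when $\sigma=0$. The last result of this section covers all values of $\sigma$ and $\tau$ at once. Define
$$\phi(n)=\Big(\frac{\sigma^2}n\Big)^{\frac\beta{2\beta+d}}+\Big(\frac\tau n\Big)^{\frac\beta{\beta+d}}+n^{-\frac\beta d}.$$

**Theorem 2.4 (Rates under Degeneracy).** *Fix $\beta,L,M,\bar\sigma>0$. There are $C$ and $N_0$ such that for all $N\ge N_0$, all $\sigma,\tau\in[0,\bar\sigma]$ and all $w\in\mathcal X^2$,*
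$$C^{-1}\le\frac{R_N^w(\mathcal P)}{\phi(N)^2}\le C,\qquad C^{-1}\le\frac{R_N^\infty(\mathcal P)}{\phi(N/\ln N)^2}\le C .$$
*The upper bounds are attained by estimators that do not depend on $\sigma$ or $\tau$.*

With $\tau=1$, GNP's pointwise rate formula remains valid down to $\sigma^2\asymp N^{-\beta/(\beta+d)}$. Below that level the rate is $N^{-\beta/(\beta+d)}$, as for $N^2$ independent observations in dimension $2d$.

The analogy fails under the infinity norm. At $\sigma=0$ the rate is $(\ln N/N)^{\beta/(\beta+d)}$, not $(\ln N/N^2)^{\beta/(2\beta+2d)}$. The reason is that the mean can be carried by a rare type of unit, which is missing from some neighbourhood.

## 3 Optimal Estimators of Dyadic Regression

### 3.1 Variance Bound and Optimal Weights

Take $n$ of the units, a point $w=(x,y)$, and weights $\lambda_{ij}$ that depend only on the regressors. The conditional bias of $\sum_{i\ne j}\lambda_{ij}Y_{ij}$ is at most $L\,\mathsf b(\lambda)$, where
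$$\mathsf b(\lambda)=\sup_{[\delta]\le1}\Big|\sum_{i\ne j}\lambda_{ij}\delta(X_i,X_j)-\delta(w)\Big| .$$
Let $\Lambda_i=\sum_{j\ne i}(\lambda_{ij}+\lambda_{ji})$ in $\mathcal G$ and $\Lambda_i=\sum_{j\ne i}(|\lambda_{ij}|+|\lambda_{ji}|)$ in $\mathcal P$. Then
$$\operatorname{Var}\Big(\sum_{i\neq j}\lambda_{ij}Y_{ij}\,\Big|\,\mathbf X\Big)\le Q(\lambda)^2:=\sigma^2\sum_i\Lambda_i^2+2\tau^2\sum_{i\ne j}\lambda_{ij}^2 .\tag{5}$$
To see this, note that given $\mathbf X$ the variables $\sum_j(\lambda_{ij}e^{(1)}_{ij}+\lambda_{ji}e^{(2)}_{ji})$, one per unit, and $\lambda_{ij}e_{ij}^{(3)}+\lambda_{ji}e_{ji}^{(3)}$, one per unordered pair, are centred and mutually uncorrelated. In $\mathcal P$, bound each by Minkowski's inequality. In $\mathcal G$, compute directly.

For $h>0$ and an integer $J$, partition $\mathbb R^d$ into lattice cubes of side $h/J$, called cells. Let $\mathcal C_x$ be the set of cells that meet $\{t:\|t-x\|\le Jh\}$.

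**Theorem 3.1 (Optimal Weights).** *Fix $\mathcal M$ and $\sigma,\tau,a,b,\eta>0$. For every sufficiently large $J$ the following holds for all $w$ and all $n,h$ with $nh^d\ge J^{3d}$. Suppose each cell of $\mathcal C_x$ contains at least $an(h/J)^d$ of the regressors, and each cell of $\mathcal C_y$ at least $bn(h/J)^d$. Then there are weights with*
$$\mathsf b(\lambda)\le(1+\eta)(1-2r)\,\Omega_*h^\beta,\qquad Q(\lambda)\le(1+\eta)\,2r\,\Omega_*\,\sigma(nh^d)^{-1/2}.$$
*Here $\Omega_*=\Omega_{\mathcal M}(a/2,b/2)$. If $\|x-y\|>3Jh$, one may take $\Omega_*=\Omega_{\mathcal M}(a,b)$.*

### 3.2 Uniform Convergence

Fix $\eta\in(0,1)$ and an integer $J'$. Take $J$ from Theorem 3.1 with $a=b=(1-\eta)f_0$. Define
$$t_N=\frac{2d\ln N}{2\beta+d},\qquad h=\Big(\frac{2t_N\sigma^2}{NL^2}\Big)^{\frac1{2\beta+d}},\qquad\bar\psi=(1+\eta)(1-\eta)^{-r}\psi_N .$$
The grid consists of the points of $(h/J')\mathbb Z^{2d}$ within distance $(l+1)h$ of $\mathcal X^2$. At a grid point $w=(x,y)$, let $t_w=t_N$ if $\|x-y\|>3Jh$, and $t_w=t_N/2$ otherwise. The estimator is built in three steps.

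1. Divide the units into $B=\lceil(\ln N)^3\rceil$ blocks of size $n=\lfloor N/B\rfloor$. In block $j$, compute the linear estimate $\hat\theta_j(w)$ whose weights minimize $Q(\lambda)$ subject to $L\,\mathsf b(\lambda)\le(1-2r)\bar\psi$. Use zero weights if the constraint is infeasible.

2. Let $\hat\theta(w)$ be the root $\theta$ of $\sum_j\varphi(\gamma_w(\hat\theta_j(w)-\theta))=0$. Here $\gamma_w=t_w/(Br\bar\psi)$, and $\varphi(z)=\operatorname{sign}(z)\ln(1+|z|+z^2/2)$ is Catoni's influence function.

3. For $w\in\mathcal X^2$ with nearest grid point $w_0$, put $\hat g(w)=\sum_s\mathcal L_s((w-w_0)/h)\,\hat\theta(w_0+hs)$. The $\mathcal L_s$ are the tensor Lagrange polynomials on the nodes $s\in\{0,\dots,l\}^{2d}$. Truncate the result to $[-M,M]$.

**Theorem 3.2 (Uniform Convergence).** *In the setting of Theorem 2.1, with $M\le\infty$, let $\varepsilon>0$. One can choose $\eta$, $J'$ and $C$ so that, for all large $N$ and all $1\le z\le\sqrt{\ln N}$,*
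$$\sup_{\mathcal M}\mathbb P\big(\|\hat g-g\|_\infty>(1+\varepsilon)z\psi_N\big)\le Ce^{-(z-1)t_N}.$$

Distinct blocks are independent, so no concentration inequality for U-statistics is needed. This is what removes GNP's moment and bandwidth conditions.

### 3.3 Adaptation to Degeneracy

For Theorem 2.4 we use the intersection-of-intervals rule of Lepski (1990) and Goldenshluger and Nemirovski (1997). Let $J_0$ be the integer of Lemma A.1 below. Choose $H_0$ so that $f$ is bounded, and at least $f_0/2$, within distance $2H_0$ of $\mathcal X$.

Given $n$ units, consider the scales $H=2^{-j}H_0\ge n^{-1/d}$, $j\ge0$. Call $H$ *available* if every cell of side $H/J_0$ that meets the cube of radius $H$ about $x$ or about $y$ holds at least $\max\{2,f_0n(H/J_0)^d/4\}$ units.

For sets of units $c,c'$, let $\bar Y_{cc'}$ be the average of $Y_{ij}$ over $i\in c$, $j\in c'$, $i\ne j$. We identify a cell with the units in it. At an available scale, Lemma A.1 supplies a combination $\hat\theta_H$ of the $\bar Y_{cc'}$ with bounded coefficients and conditional bias at most $C_0H^\beta$, where $C_0$ depends only on $\beta,d,L$.

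Intersect the intervals $[\hat\theta_H-2C_0H^\beta,\hat\theta_H+2C_0H^\beta]$ from the largest available scale downwards, and stop before the intersection becomes empty. Report its midpoint, truncated to $[-M,M]$, or zero if no scale is available.

At a point we use this rule with $n=N$. For the infinity norm we take its median over about $\ln N$ blocks, as specified in the proof.

## Appendix

We write $\Omega$ for $\Omega_{\mathcal M}$. Constants $C$ may change from line to line. When weights must satisfy closed convex constraints that depend on $\mathbf X$, we take the solution of least norm, which is unique and measurable. The proofs of Theorems 3.1 and 3.2 use only the preliminaries.

### Preliminaries

**Lemma A.1.** *Let $p\in\{d,2d\}$. There are $J_0$ and $C$, depending only on $\beta$ and $d$, with the following property. For $J\ge J_0$, let $c$ range over the cubes of a lattice of side $1/J$ that meet $[-1,1]^p$, and let $\pi_c$ be any probability measure on $c$. For each $|s|\le l$ there are weights $|\omega_c|\le CJ^{-p}$ such that*
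$$\Big|\sum_c\omega_c\int q\,d\pi_c-D^sq(0)\Big|\le C[q]\qquad\text{for all }q .$$

*Proof.* Let $P$ be a polynomial of degree at most $l$, and put $\|P\|_1=\int_{[-1,1]^p}|P|$. By equivalence of norms, all derivatives of $P$ are bounded by $C\|P\|_1$ on $[-2,2]^p$. Hence
$$\|P\|_1\le J^{-p}\sum_c\Big|\int P\,d\pi_c\Big|+\frac CJ\|P\|_1 .$$
For large $J$ the last term can be absorbed, so $|D^sP(0)|\le CJ^{-p}\sum_c|\int P\,d\pi_c|$. The Hahn–Banach theorem gives weights of the stated size that reproduce $D^sP(0)$. Apply them to $q$, whose Taylor remainder is at most $C[q]$ on $[-2,2]^p$. ∎

**Lemma A.2.** *Given $K,\eta>0$, there is a smooth compactly supported $\chi:\mathbb R^p\to[0,1]$, equal to one on $[-K,K]^p$, such that $[\chi q]\le[q]+\eta$ whenever $[q]\le1$ and $\max_{|s|\le l}|D^sq(0)|\le K$.*

*Proof.* Put $\langle t\rangle=(1+\sum_jt_j^2)^{1/2}$ and $\chi(t)=\chi_0(\epsilon\ln\langle t\rangle)$. Here $\chi_0$ is smooth, takes values in $[0,1]$, equals one on $(-\infty,1]$ and vanishes on $[2,\infty)$. Then
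$$|D^s\chi|\le C\epsilon\langle t\rangle^{-|s|}\quad(1\le|s|\le l+1),\qquad|D^sq|\le C\langle t\rangle^{\beta-|s|}\quad(|s|\le l).$$
For $|s|=l$, Leibniz's rule gives $D^s(\chi q)=\chi D^sq+E$ with $|\nabla E|\le C\epsilon\langle t\rangle^{\alpha-1}$. Integrating along a segment yields $|E(t)-E(t')|\le C\epsilon\|t-t'\|^\alpha$.

If $\langle t'\rangle\le\langle t\rangle$, then
$$|\chi(t)-\chi(t')|\le C\epsilon\ln\frac{\langle t\rangle}{\langle t'\rangle}\le C\epsilon\frac{\|t-t'\|^\alpha}{\langle t'\rangle^\alpha}.$$
Since $|D^sq(t')|\le C\langle t'\rangle^\alpha$, the increment of $\chi D^sq$ is at most $([q]+C\epsilon)\|t-t'\|^\alpha$. Take $\epsilon$ small. ∎

**The extremal problems.** Lemma A.1 with uniform $\pi_c$ shows that (2) and (3) are finite, and a small smooth bump shows that they are positive. In problem (2) we write $\delta=u\oplus v$.

Dilation gives $\Omega(za,zb)=z^{-r}\Omega(a,b)$. More generally, suppose the seminorm bounds in (2) or (3) are multiplied by $L'$, and the bound on $a\|u\|_2^2+b\|v\|_2^2$ is replaced by $\epsilon^2$. Dilation and the weighted arithmetic–geometric mean inequality give
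$$\delta(0)\le\Omega(a,b)\,L'^{\,1-2r}\epsilon^{2r}\le\Omega(a,b)\{(1-2r)L'+2r\epsilon\}.\tag{6}$$

By Lemma A.2, both suprema can be approached with $u,v$ bounded and supported in a cube $D$, and in (3) with $\delta$ supported in $D^2$. In (3) this is done by replacing $\delta$ with $\chi\delta$ and $u$ with $\min(u,\sup|\chi\delta|)\mathbb 1_D$, treating $v$ likewise, and dividing by $1+\eta$. When $a=b$ we may also take $u=v$, by averaging over the exchange of the two arguments.

**A submodel.** Let $F$ be a fixed function on $\mathbb R^{2d}$ with $|F|\le1$. With independent standard normal $U_i,V_{ij}$, put
$$T_i=k(X_i)+\sigma U_i,\qquad Y_{ij}=F(X_i,X_j)(T_i+T_j)+\tau V_{ij}.\tag{7}$$
The regression function is $F\cdot(k\oplus k)$. The variance conditions of $\mathcal P$ hold, and the errors are those of $\mathcal G$ if $F\equiv1$. The data can be simulated from $(X_i,T_i)_{i\le N}$ without knowing $k$. Lower bounds may therefore be proved for estimators that observe $(X_i,T_i)_{i\le N}$. GNP use the case $F\equiv1$.

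### Proof of Theorem 2.1

Theorem 3.2 gives the upper bound in (ii). For (i), integrate its tail bound over $1\le z\le\sqrt{\ln N}$. Beyond that range the error is at most $2M$, and the probability is smaller than any power of $1/N$.

For the lower bounds, fix $\eta\in(0,1)$. Take compactly supported $(\delta,u,u)$ as above with $2\|u\|_2^2\le1$ and $\delta(0)\ge(1-\eta)\Omega(1,1)$. Define $h$ by
$$f_0NL^2h^{2\beta+d}=2(1-\eta)^3t_N\sigma^2 .$$
Choose a cube in $\mathcal X$ on which $f\le(1+\eta)f_0$. Place in it a lattice of points $x_m$, $m\in\mathcal I$, whose spacing is a large fixed multiple of $h$, with the cubes $D_m=x_m+hD$ also inside it. Then $|\mathcal I|\asymp h^{-d}=e^{t_N/2+o(t_N)}$.

For $\theta\in\{\pm1\}^{\mathcal I}$ put
$$k_\theta=Lh^\beta\sum_m\theta_m\,u\Big(\frac{\cdot-x_m}h\Big).$$
In $\mathcal G$, use (7) with $F\equiv1$, so that $g_\theta=k_\theta\oplus k_\theta$. In $\mathcal P$, let $F$ on $D_m^2$ be the correspondingly rescaled ratio $\delta/(u\oplus u)$. Set $F=0$ elsewhere, and wherever this ratio is undefined or exceeds one in modulus. Then $F$ does not depend on $\theta$, and almost everywhere
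$$g_\theta=Lh^\beta\sum_m\theta_m\,\delta\Big(\frac{\cdot-(x_m,x_m)}h\Big).\tag{8}$$

Superposing the bumps does not increase the Hölder seminorm. Indeed, two points meet either at most one bump, or two different bumps. In the second case the $l$-th derivatives are $O(h^\alpha)$, while the points are a large multiple of $h$ apart. So for large $N$ all hypotheses belong to $\mathcal M$. In both models
$$\theta_m\,g_\theta(x_m,x_m)=Lh^\beta\delta(0)\ge(1-\eta)^{1+3r}\psi_N .$$
An estimator whose uniform error is below $Lh^\beta\delta(0)$ therefore recovers every sign.

Give $\theta$ the uniform prior. Given $\mathbf X$, the $T_i$ split into independent Gaussian testing problems, one for each sign. The probability of recovering all signs is at most
$$\prod_m\{1-\Phi(-\Delta_m)\},\qquad\Delta_m^2=\frac{L^2h^{2\beta}}{\sigma^2}\sum_iu\Big(\frac{X_i-x_m}h\Big)^2,\tag{9}$$
where $\Phi$ is the standard normal distribution function.

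We have $\mathbb E\Delta_m^2\le(1-\eta)^2t_N$ and $\operatorname{Var}(\Delta_m^2)\le Ch^{2\beta}t_N$. By Chebyshev's and Markov's inequalities, with probability tending to one at least half of the $m$ satisfy $\Delta_m^2\le(1-\eta)t_N$. On that event (9) is at most
$$\exp\Big(-\tfrac12|\mathcal I|\,e^{-(1-\eta)t_N/2+o(t_N)}\Big)\to0 .$$
As $\eta$ is arbitrary, this proves the lower bound in (ii), and hence in (i). ∎

### Proof of Proposition 2.2

#### Proof of statement (i)

Take $u=v$ in (2) and dilate. This gives $\Omega_{\mathcal G}(1,1)=2\kappa^{1-2r}2^{-r}A$.

For $\beta\le1$, any $k$ with $[k]\le1$ satisfies $|k(t)|\ge(k(0)-\|t\|^\beta)_+$, and the right side has seminorm at most one. Hence $A=\{\int(1-\|t\|^\beta)_+^2dt\}^{-r}$. The integral equals $2^{d+1}\beta^2/\{(\beta+d)(2\beta+d)\}$.

#### Proof of statement (ii)

If $(u,v)$ is feasible in (2), then $(u\oplus v,|u|,|v|)$ is feasible in (3). So $\Omega_{\mathcal G}\le\Omega_{\mathcal P}$ for every $\beta$.

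Conversely, let $(\delta,u,v)$ be feasible in (3) with $a=b=1$. For almost every $z$, the function $k_z(t)=\delta(t,t+z)$ has $\|k_z\|_2\le\|u\|_2+\|v\|_2\le\sqrt2$. For $\beta\le2$ the chain rule gives $[k_z]\le2\kappa$. Thus $\delta(0,z)\le(2\kappa)^{1-2r}2^rA=\Omega_{\mathcal G}(1,1)$. Let $z\to0$.

#### Proof of statement (iii)

Let $S(x)=\prod_j\sin(x_j)/x_j$, $\delta(x,y)=S(x)S(y)$ and $u=v=S^2/2$. Then $|\delta|\le u\oplus v$ and $\|u\|_2^2+\|v\|_2^2=\frac12(2\pi/3)^d$. Every partial derivative of $\delta$ is bounded by one, so $[\delta]\le2d$ for all $\beta$. Since $r\to1/2$, inequality (6) gives
$$\liminf_{\beta\to\infty}\Omega_{\mathcal P}(1,1)\ge\sqrt2\,\Big(\frac3{2\pi}\Big)^{d/2}.$$
By (i), it remains to show that $\limsup_{\beta\to\infty}A\le\pi^{-d/2}$.

Fix $R>1$. Let $\vartheta$ be a function on $\mathbb R$ whose Fourier transform $\hat\vartheta$ is smooth and even, takes values in $[0,1]$, equals one on $[-R,R]$ and vanishes outside $[-R^2,R^2]$. Then $\|\vartheta\|_2^2\le R^2/\pi$.

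Define $\Psi_l$ by $\hat\Psi_l(\xi)=(1-\hat\vartheta(\xi))(i\xi)^{-l}$. It has integral zero. By Cauchy–Schwarz and Plancherel,
$$\int(1+|t|)\,|\Psi_l(t)|\,dt\le C\|\hat\Psi_l-\hat\Psi_l''\|_2\le C_R\,l^2R^{-l}.$$
Let $[k]\le1$ and $\|k\|_2\le1$. By Lemma A.2 we may assume that $k$ has compact support. Writing $*_j$ for convolution in coordinate $j$, we have $k-\vartheta*_jk=\Psi_l*_j\partial_j^lk$. This is at most $\int|\Psi_l(t)||t|^\alpha dt\le C_Rl^2R^{-l}$ in modulus. Telescoping over the coordinates gives
$$k(0)\le(\vartheta^{\otimes d}*k)(0)+C_R'l^2R^{-l}\le(R^2/\pi)^{d/2}+C_R'l^2R^{-l}.$$
Let $\beta\to\infty$ and then $R\downarrow1$. ∎

### Proof of Theorem 2.3

Define $h$ by $NL^2h^{2\beta+d}=z\sigma^2$, where $z>0$ is chosen below. Then $L^2h^{2\beta}=z^{2r}L^{2-4r}(\sigma^2/N)^{2r}$.

In the upper bounds, all cell counts that we require hold outside an event of probability at most $\exp(-N^{c_0})$ for some $c_0>0$, by Chernoff's bound. That event is negligible after truncation to $[-M,M]$.

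#### Lower bounds

We use two published facts.

- *The minimax theorem.* In a dominated experiment with squared error loss, the minimax risk is the supremum of the Bayes risks of finitely supported priors (Strasser, 1985).
- *The bounded normal mean.* From one normal observation with mean $\theta\in[-1,1]$ and variance $1/z$, the minimax mean squared error is at least $\frac45(1+z)^{-1}$ (Donoho, Liu and MacGibbon, 1990).

For bounded compactly supported $u,v$ put
$$k=Lh^\beta\Big\{u\Big(\frac{\cdot-x}h\Big)+v\Big(\frac{\cdot-y}h\Big)\Big\},$$
halved if $x=y$. Given $\mathbf X$, finitely many such hypotheses for the $T_i$ form a Gaussian shift experiment with Gram matrix $\sigma^{-2}\sum_ik(X_i)k'(X_i)$.

If $x\ne y$, this matrix converges in probability to the Gram matrix of (4) with precisions $za,zb$. If $x=y$, it converges to that of the less informative observation $(Z_1+Z_2)/2$.

For a finite prior, the Bayes risk is a bounded continuous function of the Gram matrix and of the target values. So $\liminf R_N^w/(Lh^\beta)^2$ is at least the white noise Bayes risk of any finite prior whose hypotheses embed in $\mathcal M$ through (7) with a common $F$.

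For (i), take $z=1$, $F\equiv1$, and a finite prior whose Bayes risk in (4) is close to $\rho(a,b)$. By Lemma A.2, its atoms can be approximated, in $L^2$ and at the origin, by compactly supported functions of seminorm at most $\kappa$. These embed in $\mathcal G$ for large $N$. This gives $\liminf\tilde R_N(\mathcal G)\ge\rho(a,b)$.

For (ii), take compactly supported $(\delta,u,v)$ that is nearly optimal for $\Omega(a,b)$, with $u=v$ if $x=y$. Use the hypotheses $(\theta u,\theta v)$, $|\theta|\le1$. In $\mathcal G$ take $F\equiv1$. In $\mathcal P$ let $F$ be the rescaled ratio $\delta/(u\oplus v)$ on $(x+hD)\times(y+hD)$, and zero elsewhere.

Then $g(w)=\theta Lh^\beta\delta(0)$, and the limit experiment observes $\theta$ with variance at least $1/z$. Hence
$$\liminf\tilde R_N\ge\tfrac45\,\Omega(a,b)^2\frac{z^{2r}}{1+z}.$$
At $z=2r/(1-2r)$ this equals $\frac45\bar\rho$.

#### Upper bound in statement (ii)

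Keep $z=2r/(1-2r)$. Apply Theorem 3.1 with $n=N$ and count constants $(1-\eta)f(x)$ and $(1-\eta)f(y)$. Up to a factor that tends to one as $\eta\to0$, squared bias plus variance is at most
$$\Omega(a,b)^2L^2h^{2\beta}\Big\{(1-2r)^2+\frac{4r^2}z\Big\}=\frac{\Omega(a,b)^2L^2h^{2\beta}}{1+z}.$$
After normalization this is $\bar\rho$.

#### Upper bound in statement (i)

Take $z=1$, $h'=h/\ln N$ and $\eta<1/4$. Divide the units by index into a reference set $\mathcal R$ and a pilot set, each of size $\lfloor\eta N\rfloor$, and a main set. If $x=y$, halve the pilot and main sets, using one half for $x$ and the other for $y$. We condition on $\mathbf X$ and on $(U_j)_{j\in\mathcal R}$.

*Step 1: unit-level observations.* Let $c$ be a set of $n_c\geq2$ units outside $\mathcal R$ whose regressors lie in a cube of side $H$. Define
$$k(t)=\tfrac12g(t,t),\qquad S_c=\tfrac12\bar Y_{cc}\qquad\text{if }\beta\le1,$$
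$$k(t)=\frac1{|\mathcal R|}\sum_{j\in\mathcal R}\{g(t,X_j)+\sigma U_j\},\qquad S_c=\bar Y_{c\mathcal R}\qquad\text{if }\beta>1 .$$
In both cases $[k]\le\kappa L$. With bars denoting averages over $c$,
$$S_c=\bar k_c+O(H^\beta)+\sigma\bar U_c+\zeta_c .$$
The $O(H^\beta)$ term is nonrandom given $\mathbf X$. The term $\zeta_c$ is a multiple of an average of $V$'s, with known variance $O(n_c^{-2})$. The errors of disjoint sets are independent.

*Step 2: the nonadditive part.* Apply Lemma A.1 with $p=d$, $s=0$ and $J=J_0$ at scale $h'$, using pilot units. This gives weights $\omega_c$ around $x$ and $\omega'_{c'}$ around $y$, each summing to one. Put
$$\hat I=\sum_{c,c'}\omega_c\omega'_{c'}(\bar Y_{cc'}-S_c-S_{c'}).$$
The terms $\bar U_c$ and $\bar U_{c'}$ cancel, and the product weights reproduce polynomials of degree $l$. So $\hat I$ estimates $I=g(w)-k(x)-k(y)$ with mean squared error $O(h'^{2\beta}+(Nh'^d)^{-2})=o(h^{2\beta})$.

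*Step 3: pilot polynomials.* Apply Lemma A.1 at scale $h$, for every $|s|\le l$, to the pilot statistics $S_c$. This gives estimates $\hat P_x,\hat P_y$ of the Taylor polynomials of $k$ at $x$ and $y$. Define
$$u(t)=\frac{(k-\hat P_x)(x+ht)}{Lh^\beta},\qquad v(t)=\frac{(k-\hat P_y)(y+ht)}{Lh^\beta}.$$
Then $[u],[v]\le\kappa$. The derivatives of $u$ and $v$ at zero, up to order $l$, are Gaussian with bounded means and variances. Their largest modulus $K$ therefore satisfies $\mathbb EK^4\le C_\eta$.

Choose $K_0$ with $16C_\eta/K_0^2\le\eta$. Take $\chi$ from Lemma A.2 so that $[\chi u],[\chi v]\le(1+\eta)\kappa$ on the event $\{K\le K_0\}$.

*Step 4: simulating white noise.* This step adapts the randomization of Brown and Low (1996). Cover $x+h\operatorname{supp}\chi$ by cells of side $h'$, with rescaled centres $t_c$. In each cell select $\lceil(1-3\eta)aNh'^d\rceil$ main units.

Condition also on the pilot statistics, and suppose $K\le K_0$. Subtract from $S_c$ the average of $\hat P_x$ over the selected units, and divide by $Lh^\beta$. The results are independent Gaussians with means $u(t_c)+o(1)$, uniformly. Their known variance is $(1+o(1))(h/h')^d/\{(1-3\eta)a\}$.

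Multiply them by $\chi(t_c)$, and add independent noise to bring each variance to $(h/h')^d/\{(1-4\eta)a\}$. They are now the cell averages of a white noise process with precision $(1-4\eta)a$ and a step function as drift. The rest of that process does not depend on the drift and can be simulated.

The step function is within $o(1)$ of $\chi u$ in $L^2$. Do the same around $y$. The two simulated processes are then within $o(1)$, in total variation, of experiment (4) with drifts $\chi u,\chi v$ and precisions $(1-4\eta)a,(1-4\eta)b$.

*Step 5: the estimator.* By dilation, the minimax risk for these precisions and the seminorm bound $(1+\eta)\kappa$ is
$$\rho_\eta=(1+\eta)^{2-4r}(1-4\eta)^{-2r}\rho(a,b).$$
Apply to the simulated processes an estimator with maximal risk at most $\rho_\eta+\eta$. Truncate it to $[-2K_0,2K_0]$ and call the result $T$. Put
$$\hat g(w)=\hat I+\hat P_x(x)+\hat P_y(y)+Lh^\beta T .$$
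Its error is $(\hat I-I)+Lh^\beta\{T-u(0)-v(0)\}$.

On $\{K\le K_0\}$ the term in braces is bounded, so its mean square is at most $\rho_\eta+\eta+o(1)$. The complementary event contributes at most $\mathbb E[16K^2;K>K_0]\le\eta$. Averaging over the added noise does not increase the risk. Let $N\to\infty$ and then $\eta\to0$. ∎

### Proof of Theorem 2.4

#### Upper bounds

Consider the estimator of Section 3.3 with $n$ units, and put $h_*=\phi(n)^{1/\beta}$. Then $\sigma^2/n\le h_*^{2\beta+d}$, $\tau/n\le h_*^{\beta+d}$ and $nh_*^d\ge1$. For an available scale $H\ge h_*$, inequality (5) gives
$$\operatorname{Var}(\hat\theta_H\mid\mathbf X)\le C\Big\{\frac{\sigma^2}{nH^d}+\frac{\tau^2}{(nH^d)^2}\Big\}\le CH^{2\beta}\Big(\frac{h_*}H\Big)^{2\beta+d}.$$
By Chernoff's bound, a scale $H\ge h_*$ is unavailable with probability at most $C\exp(-(H/h_*)^d/C)$.

Suppose $H$ is available, and the intervals at all available scales $H'\ge H$ contain $g(w)$. Then the error is at most $4C_0H^\beta$. By Chebyshev's inequality and summation over $H'$, this event fails with probability at most $C(h_*/H)^{2\beta+d}$.

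The error never exceeds $2M$. Hence
$$\mathbb P(|\hat g(w)-g(w)|>z)\le C(h_*^\beta/z)^{2+d/\beta}\qquad\text{for all }z>0 .$$
The mean squared error is therefore at most $C_1\phi(n)^2$. Taking $n=N$ proves the pointwise bound.

For the infinity norm, Lemma A.1 and $|g|\le M$ show that the functions $g$ are uniformly Hölder of order $\min(\beta,1)$. So there is a net of $\mathcal X^2$, of size polynomial in $N$, on which nearest-point interpolation has error at most $N^{-\beta/d}$.

Divide the units into $B=\lceil C_2\ln N\rceil$ blocks of size $n=\lfloor N/B\rfloor$. At each net point take the median of the block estimates. Each block estimate is within $2\sqrt{C_1}\,\phi(n)$ of the truth with probability at least $3/4$. By Hoeffding's inequality, the median fails to be so with probability at most $e^{-B/8}$.

For large $C_2$, the union of these failures contributes at most $N^{-2\beta/d}$ to the risk. Since $\phi(n)\le C\phi(N/\ln N)$, the uniform bound follows.

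#### Lower bounds

Let $n=N$ for the pointwise risk and $n=N/\ln N$ for the uniform risk. Let $c_1\in(0,1)$ be a small constant. For the uniform risk, place separated cubes $D_m$, $m\in\mathcal I$, of side proportional to $h$ in $\mathcal X$, as in the proof of Theorem 2.1. For both choices of $h$ below, $|\mathcal I|\ge N^{c_0}$ for large $N$, with $c_0>0$ independent of $c_1,\sigma,\tau$. It suffices to show that the error is at least a constant times $h^\beta$ with probability bounded away from zero.

*The first term of $\phi$.* Suppose $\sigma>0$, and let $h=c_1(\sigma^2/n)^{1/(2\beta+d)}$. Use (7) with $F\equiv1$ and a fixed smooth bump $u\ge0$ with $u(0)>0$ and $[u]\le\kappa$. With $\Delta_m$ as in (9), $\mathbb E\Delta_m^2\le Cc_1^{2\beta+d}N/n$.

At a point, use a single bump at $x$ with unknown sign. The sign is misidentified with probability at least $\mathbb E\Phi(-\Delta)$, which is bounded below.

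For the infinity norm, apply Markov's inequality twice. With probability at least $1/2$, half of the $m$ have $\Delta_m^2\le4Cc_1^{2\beta+d}\ln N$. On that event (9) tends to zero if $c_1$ is small.

*The other two terms.* We use a dyadic version of the rare-event hypotheses of Devroye et al. (2016). Let
$$h=c_1\max\{n^{-1/d},(\tau/n)^{1/(\beta+d)}\},\qquad p=\min\{1,Lh^\beta/\tau\},$$
with $p=1$ if $\tau=0$. Fix a smooth bump $\delta$ on $\mathbb R^{2d}$ with $[\delta]\le1$, $|\delta|\le1$ and $\delta(0)>0$. Let $g_\theta$ be as in (8), or a single bump $\pm Lh^\beta\delta((\cdot-w)/h)$ in the pointwise case.

Let the $U_i$ be Bernoulli$(p)$, independent of $\mathbf X$, and put
$$Y_{ij}=g_\theta(X_i,X_j)\Big\{1-\Big(1-\frac{U_i}p\Big)\Big(1-\frac{U_j}p\Big)\Big\}.$$
Then $e^{(1)}_{ij}=e^{(2)}_{ij}=0$, and $\operatorname{Var}(e_{ij}^{(3)}\mid\mathbf X)\le L^2h^{2\beta}(1-p)^2/p^2\le\tau^2$. So the model belongs to $\mathcal P$ for every $\sigma\ge0$.

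Call unit $i$ *marked* if $U_i=1$. The outcome of two unmarked units is zero, whatever $\theta$ is. A given unit is marked and lies in one of the two coordinate projections of the support of a given bump with probability at most $Cph^d\le\epsilon/n$. Here $\epsilon\to0$ as $c_1\to0$. If no unit does so, the data do not depend on the sign of that bump.

In the pointwise case this event has probability at least $1-\epsilon$. In the uniform case it has probability at least $N^{-2\epsilon}$ for each $m$. These events are pairwise negatively correlated, because the $D_m$ are disjoint. The number that occur thus has variance at most its mean, and the mean is at least $N^{c_0-2\epsilon}\to\infty$. So at least one occurs with probability tending to one.

Under the uniform prior, the corresponding sign is misidentified with probability $1/2$. ∎

### Proof of Theorem 3.1

For an array $\mu=(\mu_{ij})_{i\ne j}$, let $\mathcal N(\mu)$ be the minimum of $(\sum_iz_i^2+\sum_{i\ne j}\zeta_{ij}^2)^{1/2}$ subject to
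$$\mu_{ij}-\sqrt2\,\tau\zeta_{ij}=\sigma(z_i+z_j)\quad\text{in }\mathcal G,\qquad|\mu_{ij}-\sqrt2\,\tau\zeta_{ij}|\le\sigma(z_i+z_j),\ z_i\ge0\quad\text{in }\mathcal P .$$
This is a norm, and by Cauchy–Schwarz its dual norm is $Q$. Write $\delta|_X=(\delta(X_i,X_j))_{i\ne j}$ and $\nu=nh^d$. We claim that for large $J$, every $\delta$ with $[\delta]<\infty$ satisfies
$$|\delta(w)|\le(1+\eta)\,\Omega_*\big\{(1-2r)h^\beta[\delta]+2r\sigma\nu^{-1/2}\mathcal N(\delta|_X)\big\}.\tag{10}$$

#### The claim implies the theorem

Consider the linear functional $(\delta,\delta|_X)\mapsto\delta(w)$. By the Hahn–Banach theorem it extends to all pairs $(\delta,\mu)$, subject to the bound (10) with $\mathcal N(\mu)$ in place of $\mathcal N(\delta|_X)$. The extension has the form $\ell(\delta)+\sum\lambda_{ij}\mu_{ij}$.

Setting $\delta=0$ gives the bound on $Q(\lambda)$. Setting $\mu=0$ bounds $\ell(\delta)=\delta(w)-\sum\lambda_{ij}\delta(X_i,X_j)$, which gives the bound on $\mathsf b(\lambda)$.

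#### Verification of the claim

Rescale space so that $h=1$, keeping $\nu$ unchanged. Suppose (10) fails along a sequence $J\to\infty$, with the same choice of $\Omega_*$ throughout. The point $w$, the regressors and $\nu$ may vary with $J$. After scaling, there are functions $\delta_J$ with
$$\delta_J(w)>(1+\eta)\Omega_*,\qquad(1-2r)L_J+2r\epsilon_J\le1,$$
where $L_J=[\delta_J]$ and $\epsilon_J=\sigma\nu^{-1/2}\mathcal N(\delta_J|_X)$. Let $(z,\zeta)$ attain the minimum that defines $\mathcal N(\delta_J|_X)$.

Let $u_J(t)$ be $\sigma$ times the average of the $z_i$ over the cell containing $x+t$, if that cell is in $\mathcal C_x$, and zero otherwise. Define $v_J$ likewise from $y$. Jensen's inequality and the cell counts give
$$a\|u_J\|_2^2\le\frac{\sigma^2}\nu\sum_{i\text{ in }\mathcal C_x}z_i^2,\qquad b\|v_J\|_2^2\le\frac{\sigma^2}\nu\sum_{i\text{ in }\mathcal C_y}z_i^2 .$$
Hence $a\|u_J\|_2^2+b\|v_J\|_2^2$ is at most $2\epsilon_J^2$. It is at most $\epsilon_J^2$ when $\|x-y\|>3J$, because $\mathcal C_x$ and $\mathcal C_y$ are then disjoint.

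For $c\in\mathcal C_x$ and $c'\in\mathcal C_y$, average $\delta_J(X_i,X_j)$ over $i\in c$, $j\in c'$, $i\ne j$. Translated by $-w$, these averages define a step function $\bar\delta_J$. Both marginals of each average are uniform, also when $c=c'$. By Cauchy–Schwarz, the average of $|\zeta_{ij}|$ is at most $CJ^d\nu^{-1/2}\le CJ^{-d/2}$. Therefore, uniformly on $[-J,J]^{2d}$,
$$\bar\delta_J=u_J\oplus v_J+o(1)\quad\text{in }\mathcal G,\qquad|\bar\delta_J|\le u_J\oplus v_J+o(1)\quad\text{in }\mathcal P.\tag{11}$$

The sequences $u_J,v_J$ are bounded in $L^2$. So (11) and Lemma A.1 bound the derivatives of $\delta_J$ at $w$ up to order $l$. By the Arzelà–Ascoli theorem and weak compactness, along a subsequence:

- $L_J\to L'$ and $\epsilon_J\to\epsilon$;
- $\delta_J(w+\cdot)$ converges locally uniformly to a function $\delta$ with $[\delta]\le L'$, and by equicontinuity so does $\bar\delta_J$;
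- $u_J\to u$ and $v_J\to v$ weakly in $L^2$.

The bound on $a\|u_J\|_2^2+b\|v_J\|_2^2$ passes to the limit. Integrating (11) against nonnegative test functions gives $|\delta|\le u\oplus v$ almost everywhere in $\mathcal P$, and $\delta=u\oplus v$ almost everywhere in $\mathcal G$.

In $\mathcal G$, repeat the argument at the points $(x,x)$ and $(y,y)$. It shows that $u\oplus u$ and $v\oplus v$ have versions with seminorm at most $L'$. Thus $u,v$ have versions with $[u],[v]\le\kappa L'$, and $\delta(0)=u(0)+v(0)$.

In either model, (6) now gives $\delta(0)\le\Omega_*\{(1-2r)L'+2r\epsilon\}\le\Omega_*$. This contradicts $\delta(0)\ge(1+\eta)\Omega_*$. ∎

### Proof of Theorem 3.2

Let $a=(1-\eta)f_0$, so that $\bar\psi=(1+\eta)\Omega(a,a)Lh^\beta$. At a grid point $w$, apply Theorem 3.1 within each block with bandwidth $h_w=(t_w/t_N)^{1/(2\beta+d)}h$.

The expected count of each relevant cell is at least $(f_0-o(1))\,n(h_w/J)^d$, which exceeds a positive power of $N$. By Chernoff's bound, the required counts hold for all blocks and grid points outside an event of probability at most $\exp(-N^{c_0})$, for some $c_0>0$. We condition on regressors outside that event.

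Near the diagonal, $\Omega_*=2^r\Omega(a,a)$ and $h_w^\beta=2^{-r}h^\beta$. So at every grid point $(1+\eta)\Omega_*Lh_w^\beta=\bar\psi$. Also $\sigma(Nh_w^d)^{-1/2}=Lh_w^\beta/\sqrt{2t_w}$. The block estimates are therefore independent, with
$$|\mathbb E\hat\theta_j(w)-g(w)|\le(1-2r)\bar\psi,\qquad\operatorname{Var}(\hat\theta_j(w))\le\frac{2r^2\bar\psi^2N}{nt_w}.$$

The function $\varphi$ is odd and increasing, and $e^{\varphi(\xi)}\le1+\xi+\xi^2/2$ for all $\xi$. If $\hat\theta(w)\ge g(w)+z\bar\psi$, then
$$\sum_j\varphi\big(\gamma_w\{\hat\theta_j(w)-g(w)-z\bar\psi\}\big)\ge0 .$$
By the exponential Markov inequality, this has probability at most
$$\exp\Big\{-\frac{t_w}r(z-1+2r)+\frac{t_wN}{Bn}+\frac{t_w^2(z+1)^2}{2Br^2}\Big\}\le C\exp\Big\{-t_w-\frac{t_w(z-1)}r\Big\}$$
for $1\le z\le\sqrt{\ln N}$. The lower tail is bounded in the same way.

There are $O(h^{-2d})=O(e^{t_N})$ grid points with $t_w=t_N$, and $O(h^{-d})=O(e^{t_N/2})$ with $t_w=t_N/2$. Moreover $t_w/r\ge t_N$. A union bound gives
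$$\mathbb P\Big(\max_{\text{grid}}|\hat\theta-g|\ge z\bar\psi\Big)\le Ce^{-(z-1)t_N},$$
and the event excluded above can be absorbed into this bound.

It remains to interpolate. For $\|t\|\le1/J'$ we have $|\mathcal L_0(t)-1|+\sum_{s\ne0}|\mathcal L_s(t)|\le C/J'$, where this $C$ depends only on $\beta$ and $d$. The interpolation reproduces the Taylor polynomial of $g$ at $w_0$. The Taylor remainder vanishes at $w_0$, is at most $CLh^\beta$ at the other nodes, and is at most $CL(h/J')^\beta$ at $w$. Therefore
$$\|\hat g-g\|_\infty\le\Big(1+\frac C{J'}\Big)\max_{\text{grid}}|\hat\theta-g|+CLh^\beta J'^{-\min(\beta,1)} .$$
Since $Lh^\beta=\psi_N/\Omega(f_0,f_0)$, the theorem follows on taking $\eta$ small and $J'$ large. ∎
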